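\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Imag}{\mathrm{Im}\,}
\newcommand{\head}[1]{\medskip{\it #1} --\ }

\begin{document}

\title{Exact Exponent of the Minimum Critical Velocity of a Gaussian Potential in a Bose--Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a repulsive Gaussian potential of height $V_0$ and radius $d$ moving through a two-dimensional condensate with chemical potential $\mu$, coherence length $\xi\ll d$, and sound velocity $c_s$. The critical velocity $v_c$ is the speed at which steady flow without vortex cores or other deep density depressions ceases to exist. We prove three results for the full Gross--Pitaevskii equation. The first is that, for $V_0\le\mu$, $v_c$ lies between two constant multiples of $c_s(1-V_0/\mu+\xi/d)^\gamma$ with $\gamma=(3-\sqrt2)/2\approx0.793$. The second is that the minimum of $v_c$ over the height is of order $c_s(\xi/d)^\gamma$ and is located where $|V_0/\mu-1|\lesssim\xi/d$. The exponent differs from the values $1$ and $1/2$ proposed earlier, because the backflow concentrates the velocity at the center of the potential. The third is that a slowly oscillating potential with $V_0\ge\mu$ nucleates no vortices over a given number of periods, even at peak velocities far above the estimate given by the quantum circulation divided by the size of the potential.
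\end{abstract}

\maketitle

\section{INTRODUCTION}

An obstacle moves through a superfluid without drag only below a critical velocity. In an atomic Bose--Einstein condensate (BEC), the obstacle is usually a laser beam, and the flow obeys the Gross--Pitaevskii (GP) equation. For a large hard cylinder, the local Landau criterion gives a critical velocity of about $0.37c_s$, independent of the radius \cite{Frisch,Rica}. A laser beam has a Gaussian profile, however, and its critical velocity depends strongly on both its height and its size.

Fujimoto and Tsubota \cite{FT} simulated an oscillating Gaussian potential and proposed
\begin{equation}
v_c=\frac{\kappa}{L+\alpha\xi},\label{FT}
\end{equation}
where $\kappa$ is the quantum circulation, $L$ is the size of the potential, and $\alpha$ is a fitted parameter. They expected this expression to hold also for uniform motion, and they cautioned that it might be insufficient when $V_0$ is comparable to $\mu$. An inverse dependence on the size had also been obtained in Ref.~\cite{Zwerger}.

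The region $V_0\approx\mu$ turned out to be the most interesting one. Kwon {\it et al.}\ \cite{Kwon} measured a sharp minimum of the critical velocity there. Kwak, Jung, and Shin \cite{Kwak} reproduced the minimum numerically, identified the length $\sqrt{\xi d}$ at the center of the potential, and argued from a rescaling of the GP equation that the minimum is proportional to $d^{-1/2}$. Their fits gave the exponent $0.61(1)$ for the simulations and $0.78(9)$ for the experiment.

Analytical studies of the minimum have used simpler potentials. Huynh {\it et al.}\ \cite{Huynh} treated a flat circular barrier in the hydraulic approximation, where the minimum is zero. Kanjo and Takeuchi \cite{Kanjo} considered flow along a step and found a finite-size exponent of about $0.96$. Rigorous constructions of vortex-free flow are available for a boundary-layer model \cite{AB} and for hard obstacles \cite{LW}. None of these studies determines the exponent for a Gaussian potential.

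In this paper, we determine this exponent by proving matching upper and lower bounds. The central part of a potential with $V_0\approx\mu$ is not exposed to a uniform flow. The surrounding density is proportional to $r^2$, so that the phase behaves as $r^{\sqrt2-1}\cos\theta$ and the velocity grows toward the center. The main task is to show that the nonlinearity and the quantum pressure cannot remove this growth.

Section II defines the critical velocity. Section III derives the density profile and the backflow. Stable flows are constructed for $V_0\le\mu$ in Sec.~IV and for $V_0\ge\mu$ in Sec.~V, and Sec.~VI treats the oscillating potential. Sections VII and VIII prove the upper bound. The bounds are combined in Sec.~IX and compared with earlier work in Sec.~X. Section XI concludes.

\section{FORMULATION}

We consider an infinite two-dimensional condensate of atoms of mass $m$ and the potential $V_0e^{-r^2/d^2}$. Length, time, and density are measured in units of $\xi=\hbar/\sqrt{2m\mu}$, $\hbar/\mu$, and the bulk density, so that $c_s=\sqrt2$. We set $A=V_0/\mu$ and $D=d/\xi$. In the frame of a potential moving with velocity $-2k$ along the $x$ axis, the GP equation is
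\begin{gather}
i\partial_t\psi=-\nabla^2\psi-2ik\partial_x\psi+(|\psi|^2-n)\psi,\label{GP}\\
n(r)=1-Ae^{-r^2/D^2}.
\end{gather}
The speed is $v=2|k|$, and the energy is
\begin{equation}
F_k[\psi]=\int|\nabla\psi|^2+2kj_x(\psi)+\tfrac12(|\psi|^2-n)^2,
\end{equation}
where $\bm j(\psi)=\Imag(\psi^*\nabla\psi)$. As usual, the total derivative $\partial_x\Imag\psi$ is removed from $j_x$ when needed for convergence.

A {\it steady flow} is a time-independent solution with square-integrable $\nabla\psi$ and $1-|\psi|^2$. It is {\it stable} if the second variation of $F_k$ is nonnegative for perturbations of compact support. For a steady flow, $u=e^{ikx}\psi$ satisfies
\begin{equation}
-\nabla^2u+|u|^2u=Qu\label{Q}
\end{equation}
with $Q=n+k^2$. Where $u=\rho e^{i\phi}\ne0$, this reads
\begin{gather}
\nabla\cdot(\rho^2\nabla\phi)=0,\label{cont}\\
-\nabla^2\rho+\rho^3=(n+k^2-|\nabla\phi|^2)\rho.\label{amp}
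\end{gather}
The ground state $\eta(r)$ is the positive solution for $k=0$. The Thomas--Fermi radius of the hole is $a=D\sqrt{\ln A}$ for $A>1$, and we set $a=0$ for $A\le1$.

We call a steady flow {\it laminar} if
\begin{equation}
|\psi|\ge\eta/2\quad\text{for } r\ge a.\label{lam}
\end{equation}
This is the customary threshold for the absence of vortex cores \cite{BGS}. It permits ghost vortices in the hole. It is also much weaker than the local Landau criterion, since a locally uniform flow is already sonic at $|\psi|^2=2(n+k^2)/3$. The critical velocity $v_c$ is the supremum of the speeds $v\le c_s$ such that a laminar flow exists at every speed up to $v$.

The parameters of the analysis are
\begin{gather}
\sigma=|1-A|+\frac1D,\qquad r_0=D\sqrt\sigma,\\
s=\sqrt2-1,\qquad\gamma=1-\frac s2=\frac{3-\sqrt2}2 .
\end{gather}
Throughout, $0\le A\le A_{\max}$ for an arbitrary fixed $A_{\max}>1$, and $D$ exceeds a sufficiently large constant. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. The constants $C$ and $c>0$ depend at most on $A_{\max}$. The symbol $\|\cdot\|$ is the $L^2$ norm. We use the standard Harnack, Caccioppoli, De Giorgi--Moser, and Schauder interior estimates \cite{GT}.

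\section{DENSITY PROFILE AND BACKFLOW}

\head{Local bounds}
Let $u$ solve Eq.~(\ref{Q}) with real $Q$ in a disk of radius $b$, and let $Q_+=\max(Q,0)$. At the center,
\begin{align}
|u|&\le(\sup Q_+)^{1/2}+\sqrt8/b,\label{up}\\
u^2&\ge\inf Q-6/b^2\quad\text{if }u>0.\label{low}
\end{align}
For the first bound, $|u|$ is a subsolution and $(\sup Q_+)^{1/2}+\sqrt8\,b/(b^2-r^2)$ is a supersolution that diverges at the edge. For the second, raise a multiple of the first Dirichlet eigenfunction, whose eigenvalue is less than $6/b^2$, until it touches $u$ from below. At the contact point $Q-u^2\le6/b^2$, and $u$ is at least as large at the center as at that point.

Rescaling also shows that $|\nabla u|\lesssim K$ at the center of a disk of radius $K^{-1/2}$ on which $|u|^2,|Q|\lesssim K$. In particular, a steady flow has bounded derivatives, so that $|\psi|\to1$ and $\nabla\psi\to0$ at infinity.

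If $Q\to1$ at infinity, a positive solution exists between a small eigenfunction of a distant disk and a large constant. It tends to $1$ by Eqs.~(\ref{up}) and (\ref{low}). It lies below any positive supersolution with limit at least $1$, as is seen by evaluating the equations at a maximum of the ratio. The reverse holds for subsolutions, and the solution is unique.

Taking $b=\sqrt D\le r_0$ gives, for $2r_0\le r\le D$ and any steady flow,
\begin{align}
\eta D/r&=1+O(r_0/r+r/D),\label{cone}\\
|u|D/r&\le1+O(r_0/r+r/D)+kD/r.\label{coneu}
\end{align}
Moreover,
\begin{equation}
0\le1-\eta\lesssim e^{-r/D}.\label{far}
\end{equation}
Indeed, $[-\nabla^2+\eta(1+\eta)](1-\eta)=(1-n)\eta$, and $Ce^{-r/D}$ is a supersolution for $r\ge CD$.

\head{Penetrable potential}
For $A\le1$, set $q=n+1/D$. Then $q\asymp\min(1,\sigma+r^2/D^2)$, $q\ge\sigma$, and $|\nabla\ln q|\lesssim1/r_0$. A positive solution $\rho$ of Eq.~(\ref{Q}) with $|Q-n|\le\sigma/2$ satisfies
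\begin{equation}
\rho^2\asymp q.\label{pen}
\end{equation}
The upper bound is Eq.~(\ref{up}) with $b=r_0$. Equation (\ref{low}) gives the lower bound wherever $qD$ exceeds a large constant. The remaining points lie in $r\lesssim\sqrt D$, where $|Q-\rho^2|\lesssim1/D$ and the Harnack inequality applies.

Suppose in addition that $Q\to1$ and $|Q(\bm r+\bm h)-Q(\bm r)|\lesssim q(\bm r)(|\bm h|/r_0)^{1/2}$ for $|\bm h|\le r_0$. By Eq.~(\ref{pen}), $[1+C(|\bm h|/r_0)^{1/2}]\rho$ is a supersolution of the translated equation. Hence
\begin{equation}
|\ln\rho(\bm r+\bm h)-\ln\rho(\bm r)|\lesssim(|\bm h|/r_0)^{1/2}.\label{holder}
\end{equation}
Both estimates apply to $\eta$.

\head{Impenetrable potential}
For $A\ge1$, the width of the boundary layer is $l=(D^2/r_0)^{1/3}\le r_0$, and $a+l\asymp r_0$. Set $q=n_++l^{-2}$, for which $|\nabla\ln q|\lesssim1/l$. Then
\begin{equation}
\eta^2\asymp q\ \ (r\ge a-l),\qquad\int_{r<a+l}\eta^2\lesssim r_0/l.\label{imp}
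\end{equation}
Equation (\ref{up}) with $b=l$ gives $\eta^2\lesssim q$ everywhere. Equation (\ref{low}) gives the reverse bound for $r\ge a+Cl$, and the Harnack inequality carries it to $r\ge a-l$. The ring $|r-a|<l$ thus contributes at most $Cr_0/l$ to the integral. If $a>l$, let $\zeta$ fall from $1$ to $0$ on $a-l<r<a$. The equation for $\eta$ gives
\[
\int(-n)\eta^2\zeta^2\le\int\eta^2|\nabla\zeta|^2\lesssim r_0/l^3 .
\]
Since $-n\gtrsim l^{-2}$ for $r<a-l$, Eq.~(\ref{imp}) follows.

\head{Backflow}
Let $\Phi=f(r)\cos\theta$ solve $\nabla\cdot(\eta^2\nabla\Phi)=0$ for $r>r_1$, with $f/r\to1$. In the penetrable case, $r_1=0$ and $f$ is regular. In the impenetrable case, $r_1=a+l$ and $f'(r_1)=0$, and we set $\Phi=f(r_1)x/r_1$ inside. Either choice may be used at $A=1$. We show that
\begin{align}
|\nabla\Phi|&\lesssim[(r+r_0)/D]^{s-1}&&(r\lesssim D),\label{Phi1}\\
|\nabla\Phi-\bm e_x|+|\Phi-x|/r&\lesssim D^2/r^2&&(r\ge D).\label{Phi2}
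\end{align}

With $\tau=\ln r$, the function $P=\eta^2f_\tau/f$ obeys $P_\tau=\eta^2-P^2/\eta^2$. It is nonnegative and cannot exceed the maximum of $\eta^2$ on $[r_1,r]$. Thus $P\le1$ and $0\le f_\tau/f\lesssim1$.

For $r\ge CD$, Eq.~(\ref{far}) gives $(1-P)_\tau=-(1+P)(1-P)+O(e^{-r/D})$. This yields first $1-P\lesssim D/r$ and then $1-P\lesssim D^2/r^2$. Integration justifies the normalization of $f$ and gives Eq.~(\ref{Phi2}).

For $Cr_0\le r\le D/C$, put $\beta=\eta^2D^2/r^2$ and $z=PD^2/r^2$. Then $z_\tau=\beta-z^2/\beta-2z$, or
\begin{equation}
(z-s)_\tau=-(z+s+2)(z-s)+O(|\beta-1|),
\end{equation}
because $s^2+2s=1$. By Eq.~(\ref{cone}), $\int|z-s|\,d\tau\lesssim1$. Since $f_\tau/f=z/\beta$, we find $f\asymp D(r/D)^s$ in this interval. The bound on $f_\tau/f$ extends this to $r_0\lesssim r\lesssim D$, also when the interval is empty. Equation (\ref{Phi1}) follows, with Eq.~(\ref{holder}) and the Schauder estimate used near the origin when $r_1=0$.

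The largest phase gradient is therefore controlled by
\begin{equation}
U=k\sigma^{(s-1)/2},\label{U}
\end{equation}
and, because $4(1-s)>2$,
\begin{equation}
k|\nabla\Phi|\lesssim U,\qquad k^2\big\||\nabla\Phi|^2-1\big\|\lesssim U^2r_0.\label{Ub}
\end{equation}
The local sound velocity at $r\sim r_0$ is of order $\sqrt\sigma$. Equating it to $U$ suggests the threshold $k\sim\sigma^\gamma$, which the following sections establish.

\section{LAMINAR FLOW THROUGH A PENETRABLE POTENTIAL}

We show that a stable laminar flow exists for $A\le1$ and
\begin{equation}
0<k\le c\,\sigma^\gamma.\label{res1}
\end{equation}
This condition means that $U^2/\sigma$ is small. We solve Eqs.~(\ref{cont}) and (\ref{amp}) by a fixed-point argument.

Let $\mathcal K$ be the set of vector fields $\bm p$ with
\begin{gather*}
|\bm p|\le C_1U,\qquad\|\eta(\bm p-k\nabla\Phi)\|\le\sqrt\sigma\,Ur_0,\\
|\bm p(\bm r+\bm h)-\bm p(\bm r)|\le C_1U(|\bm h|/r_0)^{1/2}.
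\end{gather*}
For large $C_1$, it contains $k\nabla\Phi$. It is convex and compact for locally uniform convergence, and each member tends to $k\bm e_x$ at infinity. We fix $C_1$ below and then choose $c$ small.

Given $\bm p\in\mathcal K$, let $\rho$ be the positive solution of Eq.~(\ref{Q}) with $Q=n+k^2-|\bm p|^2$. Equations (\ref{pen}) and (\ref{holder}) hold with constants independent of $C_1$ once $C_1^2U^2/\sigma$ is small. The ratio $\varrho=\rho/\eta\asymp1$ satisfies
\[
-\nabla\cdot(\eta^2\nabla\varrho)+\eta^4(\varrho^2-1)\varrho=\eta^2(Q-n)\varrho .
\]
Multiply by $(\varrho-1)\zeta^2$, where $\zeta$ is a cutoff at a large radius. The cutoff term vanishes in the limit because $\varrho\to1$. Using Eq.~(\ref{Ub}) and $\eta^2\gtrsim\sigma$, we obtain
\begin{equation}
\|\eta\nabla\varrho\|+\|\rho^2-\eta^2\|\lesssim\|Q-n\|\lesssim C_1U^2r_0.
\end{equation}

Next, let $\nabla\chi\in L^2$ be the Lax--Milgram solution of
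\[
\nabla\cdot(\rho^2\nabla\chi)=-\nabla\cdot[(\rho^2-\eta^2)k\nabla\Phi].
\]
It obeys
\begin{equation}
\|\eta\nabla\chi\|\lesssim\frac U{\sqrt\sigma}\|\rho^2-\eta^2\|\lesssim\frac{C_1U^2}\sigma\sqrt\sigma\,Ur_0.
\end{equation}
For small $c$, the field $\bm p'=\nabla(k\Phi+\chi)$ therefore satisfies the $L^2$ condition of $\mathcal K$. Its root mean square on every disk of radius $r_0$ is at most $CU$. Since $\nabla\cdot(\rho^2\bm p')=0$, Eq.~(\ref{holder}) and the Schauder estimate give the other two conditions with a constant independent of $C_1$. We take $C_1$ to be at least this constant.

The map $\bm p\mapsto\bm p'$ is continuous, because both steps have unique solutions and uniform bounds. The Schauder--Tychonoff theorem gives a fixed point $\bm p=\nabla\phi$, and the above $L^2$ bounds show that $\rho e^{i(\phi-kx)}$ is a steady flow.

Comparison with constant multiples of $\eta$ gives $\rho/\eta=1+O(U^2/\sigma)$, so the flow is laminar. For a perturbation $u(w_1+iw_2)$ with real $w_1$ and $w_2$, the quadratic part of the energy is
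\begin{equation}
\int\rho^2\big(|\nabla w_1|^2+|\nabla w_2|^2+4w_1\nabla\phi\cdot\nabla w_2+2\rho^2w_1^2\big).
\end{equation}
It is nonnegative since $|\nabla\phi|^2\le\rho^2/2$. The flow is thus stable.

\section{LAMINAR FLOW AROUND AN IMPENETRABLE POTENTIAL}

For $A\ge1$, we show that a stable laminar flow exists if
\begin{equation}
0<k\le ck_*,\qquad k_*=D^{-2/3}\sigma^{\gamma-2/3}.\label{res2}
\end{equation}
At $k=k_*$, Eq.~(\ref{U}) gives $U_*=(r_0l)^{-1/2}\le1/l$. Ghost vortices may be present, so we use an energy argument.

\head{Separation of the backflow}
Let $S$ be $\Phi-x$ multiplied by a smooth cutoff that falls from $1$ to $0$ on $D^2<r<2D^2$. The function $\tilde\Phi=x+S$ also satisfies Eq.~(\ref{Ub}). Write $\psi=\eta e^{ikS}w$. The splitting of Lassoued and Mironescu \cite{LM}, which follows by integrating by parts with the equation for $\eta$, gives
\begin{equation}
F_k[\psi]-F_k[\eta e^{ikS}]=E+kI_1+k^2I_2,\label{split}
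\end{equation}
where
\begin{align*}
E&=\int\eta^2|\nabla w|^2+\tfrac12\eta^4(|w|^2-1)^2,\\
I_1&=2\int\eta^2\nabla\tilde\Phi\cdot\bm j(w),\\
I_2&=\int\eta^2(|\nabla\tilde\Phi|^2-1)(|w|^2-1).
\end{align*}

Small $E$ excludes vortices on the scale of the local coherence length $q^{-1/2}$. Let $w_b$ be a smooth average of $w$ over a disk centered in $r\ge a$, with radius $q^{-1/2}\le b\le l$. The Poincar\'e inequality, Eq.~(\ref{imp}), and $\big||w|-1\big|\le\big||w|^2-1\big|$ give
\begin{equation}
\big||w_b|-1\big|\lesssim(E/q)^{1/2}\le lE^{1/2}.\label{coarse}
\end{equation}
We fix a small constant $e_0$ such that $E\le2e_0l^{-2}$ implies $|w_b|\ge1/2$.

\head{Coupling to the backflow}
If $w-1\in H^1$ and $E\le e_0l^{-2}$, then
\begin{equation}
k_*|I_1|+k_*^2|I_2|\lesssim l^{-1}E^{1/2}.\label{coup}
\end{equation}
By approximation, we may assume that $w-1$ has compact support. The bound on $I_2$ follows from Eq.~(\ref{Ub}), since $U_*^2r_0=1/l$. We divide $I_1$ into three parts.

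The first is the integral over $r<r_1$. There, Eq.~(\ref{imp}) gives $\int\eta^2|w|^2\lesssim r_0/l+r_0E^{1/2}\lesssim r_0/l$. This part of $k_*|I_1|$ is at most $CU_*(r_0/l)^{1/2}E^{1/2}=Cl^{-1}E^{1/2}$.

The second contains $\nabla(\tilde\Phi-\Phi)$, whose supremum and $L^2$ norm are bounded by Eq.~(\ref{Phi2}). Since $|\bm j(w)|\le(1+\big||w|^2-1\big|)|\nabla w|$, its contribution is at most $Ck_*(E^{1/2}+E)$, and $k_*\lesssim1/l$.

The third is the integral of $2\eta^2\nabla\Phi\cdot\bm j(w)$ over $r>r_1$. In this region $|w_l|\ge1/2$, and the phase of $w_l$ is single valued because $w_l=1$ far away. We use the identity
\begin{align*}
\bm j(w)={}&\Imag[(w-w_l)^*\nabla(w+w_l)]+(1-|w_l|^{-2})\bm j(w_l)\\
&+\nabla[\Imag(w_l^*w)+\arg w_l].
\end{align*}
The gradient contributes nothing, because $\eta^2\nabla\Phi$ has no divergence and no normal component at $r_1$. Since $\eta$ varies by a bounded factor over a distance $l$, the norms on $r>r_1$ satisfy
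\[
\|\eta\nabla w_l\|+l^{-1}\|\eta(w-w_l)\|+l^{-1}\|\eta(|w_l|-1)\|\lesssim E^{1/2}.
\]
The third part is therefore at most $CU_*lE\lesssim l^{-1}E^{1/2}$. This proves Eq.~(\ref{coup}).

\head{Construction of the flow}
Minimize Eq.~(\ref{split}) among functions with $w=1$ outside a large disk and $E\le e_0l^{-2}$. A minimizer exists by weak lower semicontinuity. Comparison with $w=1$ and Eq.~(\ref{coup}) give
\begin{equation}
E\lesssim(k/k_*)^2l^{-2}.\label{Esmall}
\end{equation}
For small $c$, the constraint is inactive. The minimizer then solves the steady equation in the disk and has a nonnegative second variation. The local bounds of Sec.~III allow the radius to tend to infinity along a subsequence. The limit is a stable steady flow obeying Eq.~(\ref{Esmall}).

Equation (\ref{up}) gives $|u|^2\lesssim q$, and hence $|\nabla u|,|\nabla\eta|\lesssim q$ for $r\ge a-l/2$. If $|u|<\eta/2$ at a point with $r\ge a$, then $\eta^2-|u|^2\gtrsim q$ on a disk of radius comparable to $q^{-1/2}$. This would give $E\gtrsim q\ge l^{-2}$, contrary to Eq.~(\ref{Esmall}). The flow is therefore laminar.

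\section{ABSENCE OF NUCLEATION BY A SLOWLY OSCILLATING POTENTIAL}

Let $A\ge1$, and let the center of the potential be $x_0(t)=\epsilon\cos\omega t$. Then $k(t)=k_0\sin\omega t$ with $2k_0=\epsilon\omega$, and we start from $\psi=\eta$ at $t=0$. Suppose that, for some $\mathcal N\ge1$,
\begin{equation}
\omega\le D^{-2},\qquad\epsilon\omega\le ck_*/\mathcal N.\label{osc}
\end{equation}
In physical units, the first condition is $\omega\le\hbar/2md^2$. We show that during $\mathcal N$ periods
\begin{equation}
E(t)\lesssim(\mathcal Nk_0/k_*)^2l^{-2}.\label{res3}
\end{equation}
By Eq.~(\ref{coarse}), the order parameter $w$ averaged over the local coherence length then has modulus at least $1/2$ throughout $r\ge a$. In this sense, no vortex is nucleated outside the hole.

The potential is smooth and rapidly decaying, so the standard Cauchy theory \cite{BS} gives a global solution with $\psi-\eta$ continuous in $H^2$. Define
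\[
I_0=\int S(|\psi|^2-\eta^2),\qquad H=E+kI_1+k^2I_2+\dot kI_0.
\]
Equation (\ref{GP}) gives
\begin{gather*}
\frac{dF_k[\psi]}{dt}=2\dot k\int j_x(\psi),\\
\frac{dI_0}{dt}=2\int\nabla S\cdot[\bm j(\psi)+k|\psi|^2\bm e_x].
\end{gather*}
We also have $F_k[\eta e^{ikS}]=F_0[\eta]+k^2\int\eta^2(|\nabla\tilde\Phi|^2-1)$ and $\bm j(\psi)=\eta^2[\bm j(w)+k|w|^2\nabla S]$. Substitution yields
\begin{equation}
\frac{dH}{dt}=\dot k(I_1+2kI_2)+\ddot kI_0.\label{dH}
\end{equation}

Equations (\ref{Phi1}) and (\ref{Phi2}) give $\|S\|\lesssim D^2\sqrt{\ln D}$. Since $k_*l=D^{-1/3}\sigma^{\gamma-5/6}\le D^{1/2-\gamma}$, it follows that
\[
\omega k_*|I_0|\lesssim l^{-1}E^{1/2}.
\]
Let $W(t)$ be the maximum of $lE^{1/2}$ up to time $t$. As long as $W^2\le e_0$, we may apply Eq.~(\ref{coup}) to Eq.~(\ref{dH}) and integrate from $H(0)=0$. This gives $W^2\lesssim\mathcal N(k_0/k_*)W$. For small $c$, the continuous function $W^2$ never reaches $e_0$, and Eq.~(\ref{res3}) follows.

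\section{GROWTH OF THE PHASE IN A NONUNIFORM CONDENSATE}

The upper bound cannot be obtained by perturbing the ground state, because an arbitrary laminar flow may change the density by a factor of four. We use instead a property of planar flow: the phase and the stream function form a one-to-one map, which limits how rapidly they can grow. The following is a weighted analog of the Teichm\"uller--Wittich--Belinskii theorem \cite{LV}.

Let $\lambda$ be smooth and bounded between positive constants, and let
\begin{equation}
\Xi_y=\lambda\varphi_x,\qquad\Xi_x=-\lambda\varphi_y.\label{CR}
\end{equation}
Assume that $Z=\varphi+i\Xi$ is a homeomorphism of the plane with $Z(0)=0$. For $\nu=0$ or $1$, suppose that $\lambda=\beta(r/D)^{2\nu}$ with $\beta\asymp1$ on $R_-/2\le r\le2R_+$. Put
\[
X=r^\nu\varphi,\qquad Y=D^{2\nu}r^{-\nu}\Xi,
\]
and let $N_\nu(r)$ be the maximum of $|X+iY|$ on the circle of radius $r$. We prove two statements.

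(i) If $\nu=1$ and $0.24\le\beta\le1.02$, then
\begin{equation}
N_1(r)\lesssim(r/R_-)^{5/2}N_1(R_-)\quad(R_-\le r\le R_+).\label{g1}
\end{equation}

(ii) If the mean of $(\beta-1)^2$ on each ring between $r$ and $2r$, with $R_-\le r\le R_+$, is at most $C(R_-/r+r/R_+)$, then
\begin{equation}
N_\nu(R_+)\asymp(R_+/R_-)^{\sqrt{1+\nu^2}}N_\nu(R_-).\label{g2}
\end{equation}

\head{Polar form}
With $\tau=\ln r$, Eq.~(\ref{CR}) becomes
\begin{equation}
Y_\theta=\beta(X_\tau-\nu X),\qquad Y_\tau+\nu Y=-\beta X_\theta.\label{dirac}
\end{equation}
For a fixed constant $b>0$, write $X+iY/b=e^{G+i\vartheta}$. Each circle is mapped to a positively oriented Jordan curve around the origin, so $\vartheta-\theta$ is periodic.

The oscillation of $G$ on each circle is bounded. To see this, fix its radius $r'$. The map $T=\varphi+i(D/r')^{2\nu}\Xi$ is quasiconformal with bounded dilatation on any disk of radius $r'/2$ centered at a point $\bm r$ of the circle, and it omits $0$. Such a map is quasisymmetric on the concentric disk of half the radius, with a distortion function depending only on the dilatation (Theorem 11.14 of Ref.~\cite{Heinonen}). For $|\bm h|\le cr'$, this gives
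\[
|T(\bm r+\bm h)-T(\bm r)|\le\tfrac12\min_{|\bm h'|=r'/8}|T(\bm r+\bm h')-T(\bm r)|.
\]
The minimum is at most $|T(\bm r)|$, since $0$ is omitted. A bounded number of such steps covers the circle.

Let $\av{\cdot}$ denote the angular mean, and define
\[
B=\av{G(\vartheta_\theta-1)},\qquad\mathcal J=G_\tau\vartheta_\theta-G_\theta\vartheta_\tau .
\]
By Green's formula for the Jordan curve, $\av{G\vartheta_\theta}$ lies between the minimum and maximum of $G$. Thus
\begin{equation}
|B|\lesssim1,\quad\av G=\ln N_\nu+O(1),\quad\av{\mathcal J}=\av G_\tau+B_\tau.\label{B}
\end{equation}

\head{Rough growth}
For (i), choose $b=0.3$, so that $\delta=\beta/b$ lies in $[0.8,3.4]$. Set $p_1=e^{-G}X_\tau$ and $p_2=e^{-G}Y_\tau/b$. Equation (\ref{dirac}) gives
\begin{gather*}
\mathcal J=\delta p_1(p_1-\cos\vartheta)+\delta^{-1}p_2(p_2+\sin\vartheta),\\
G_\tau=p_1\cos\vartheta+p_2\sin\vartheta .
\end{gather*}
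Completing the squares, we find
\[
\mathcal J-2G_\tau\ge-\frac{(\delta+2)^2}{4\delta}\cos^2\vartheta-\frac{(2\delta-1)^2}{4\delta}\sin^2\vartheta .
\]
Both fractions are convex in $\delta$ and less than $5/2$ at the ends of the interval. Hence $\av G_\tau\le5/2+B_\tau$, which proves Eq.~(\ref{g1}).

\head{Exact growth}
For (ii), set $\Gamma=\sqrt{1+\nu^2}$ and $b=\Gamma-\nu=1/(\Gamma+\nu)$. Let $\tilde G=G-\Gamma\tau$ and $\tilde\vartheta=\vartheta-\theta$. With the gradient $\partial$ in $(\tau,\theta)$, define real vectors $\bm f$ and $\bm g$ by
\[
\bm f+i\bm g=e^{i\vartheta}\partial(\tilde G+i\tilde\vartheta).
\]
For their components, Eq.~(\ref{dirac}) reads
\begin{align*}
bg_\theta&=\beta f_\tau+b(\beta-1)\cos\vartheta,\\
bg_\tau&=-\beta f_\theta+(\beta-1)\sin\vartheta .
\end{align*}
Let $e=\av{|\bm f|^2+|\bm g|^2}=\av{|\partial\tilde G|^2+|\partial\tilde\vartheta|^2}$. Since $B=\av{\tilde G\tilde\vartheta_\theta}$, we obtain
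\begin{equation}
B_\tau=\av{f_\tau g_\theta-f_\theta g_\tau}\ge c\,e-C\av{(\beta-1)^2}.
\end{equation}
Wirtinger's inequality gives $|B|\le e/2$.

Multiply by $\zeta=\min(r/R_-,R_+/r)^{c'}$ with a small $c'>0$, and integrate by parts between $R_-$ and $R_+$. The endpoint terms are bounded by Eq.~(\ref{B}). The term containing $\zeta_\tau$ is absorbed on the other side, and the term containing $\beta-1$ is bounded by hypothesis. Hence $\int\zeta e\,d\tau\lesssim1$. The change of $\av{\tilde G}$ is at most
\[
\int\sqrt e\,d\tau\le\Big(\int\zeta e\,d\tau\int\zeta^{-1}d\tau\Big)^{1/2}\lesssim1 .
\]
This proves Eq.~(\ref{g2}).

\section{BREAKDOWN OF LAMINAR FLOW}

We now prove the upper bound. There is a constant $k_1>0$ with the following property. If a steady flow with $0<k\le k_1$ satisfies $|\psi|\ge\eta/2$ for $r\ge R$, where $R\ge r_0$, then
\begin{equation}
k\lesssim(R/D)^{3-\sqrt2}.\label{res4}
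\end{equation}
We assume neither symmetry nor stability, and the disk $r<R$ may contain any arrangement of vortices and solitons.

Set $R_-=M(R+kD)$ and $R_+=D/M$. By Eqs.~(\ref{cone}) and (\ref{coneu}), a large fixed $M$ ensures that
\[
0.24\le\beta\equiv\rho^2D^2/r^2\le1.02
\]
on $R_-/4\le r\le4R_+$. If $R_-\ge R_+/2$ and $k_1$ is small, then $R\gtrsim D$ and there is nothing to prove. We assume the contrary. Then $\rho\asymp\min(1,r/D)$ for $r\ge R_-/4$, and the local gradient bound gives $|\nabla\phi|\lesssim\min(1,r/D)$.

\head{Removal of the core}
The phase is single valued outside the core, since a net winding would make $\|\nabla\psi\|$ infinite. So is the stream function, because the current has no divergence in the whole plane. Extend both smoothly into $r<R_-/2$, with gradients at most $CR_-/D$ and $C(R_-/D)^3$, respectively. Extend $\rho^2$ to a smooth function $\lambda\asymp R_-^2/D^2$ there.

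Then $\lambda\nabla\phi$ differs from a divergence-free field by a field of size $C(R_-/D)^3$ supported in the core. The Lax--Milgram theorem gives a correction $\chi$ such that $\varphi=\phi+\chi$ satisfies
\begin{equation}
\nabla\cdot(\lambda\nabla\varphi)=0,\qquad\int\lambda|\nabla\chi|^2\lesssim R_-^6/D^4.\label{chi}
\end{equation}
Interior estimates show that $\nabla\chi\to0$ at infinity.

Define $\Xi$ by Eq.~(\ref{CR}) and subtract constants so that $Z(0)=0$. The map $Z$ is quasiregular, and $Z=k(x+iy)+o(r)$. By the Sto\"{\i}low factorization \cite{AIM}, it is an entire function composed with a quasiconformal homeomorphism. The behavior at infinity forces the entire function to be a polynomial of degree one. Thus $Z$ is a homeomorphism, and Sec.~VII applies.

On $r<2R_-$, the mean squares of $\nabla\varphi$ and $\nabla\Xi$ are at most $C(R_-/D)^2$ and $C(R_-/D)^6$. The De Giorgi--Moser estimate gives
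\begin{equation}
N_1(R_-)\lesssim R_-^3/D.\label{start}
\end{equation}

\head{Intermediate region}
Equations (\ref{g1}) and (\ref{start}) imply $|\varphi|\lesssim(R_-^2/D)(r/R_-)^{3/2}$. By the Caccioppoli inequality and Eq.~(\ref{chi}), the mean of $|\nabla\phi|^2$ on a ring of radius $r$ and comparable width is at most $CR_-r/D^2$. The squared local Mach number thus decays on average as $R_-/r$.

Multiplying Eq.~(\ref{amp}) by a cutoff $\zeta\ge0$ adapted to the ring gives
\[
\int\zeta\rho(n+k^2-\rho^2)=\int\zeta\rho|\nabla\phi|^2-\int\rho\nabla^2\zeta .
\]
Divide by $r^2(r/D)^3$ and use $D^2/r^4\le R_-/r$. The mean of $\zeta\sqrt\beta(1-\beta)$ is then at most $C(R_-/r+r/R_+)$. Equation (\ref{coneu}) bounds $\beta-1$ pointwise from above by the same quantity. Hence the means of $|\beta-1|$ and $(\beta-1)^2$ obey this bound too. For rings within a fixed factor of either end, the bound holds trivially.

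Statement (ii) with $\nu=1$ now gives
\begin{equation}
N_1(R_+)\lesssim\frac{R_-^3}D\Big(\frac D{R_-}\Big)^{\sqrt2}.\label{mid}
\end{equation}

\head{Outer region}
It remains to relate $N_1(R_+)$ to $k$. In this paragraph, norms are taken over $r>R_+$. Let $h=\varphi-kx$, which has a square-integrable gradient. Equation (\ref{chi}) gives
\[
\int\lambda|\nabla h|^2=-k\int(\lambda-1)\partial_xh .
\]
The integral of $|\nabla h|$ over $r<R_+$ is at most $CD^2$, by the bound on $\nabla\phi$ and Eq.~(\ref{chi}). Therefore
\[
\|\nabla h\|^2\lesssim D^2+k^2\|\lambda-1\|^2 .
\]
Next, multiply Eq.~(\ref{amp}) by $(\rho-1)\zeta^2$, where $\zeta$ rises from $0$ to $1$ on $R_+<r<2R_+$. Since $\rho\asymp1$ there and beyond, we find
\[
\|\lambda-1\|^2\lesssim D^2+\|\nabla\phi-k\bm e_x\|^2\lesssim D^2+\|\nabla h\|^2 .
\]
For small $k_1$, these inequalities give $\|\lambda-1\|\lesssim D$.

Statement (ii) with $\nu=0$ consequently applies between $R_+$ and any larger radius. Since $N_0(r)/r\to k$, we have $kD\asymp N_0(R_+)\asymp N_1(R_+)/D$. Equation (\ref{mid}) yields
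\[
k\lesssim(R_-/D)^{3-\sqrt2}\lesssim(R/D)^{3-\sqrt2}+k^{3-\sqrt2}.
\]
The last term is absorbed for small $k_1$, which proves Eq.~(\ref{res4}).

\section{CRITICAL VELOCITY AND ITS MINIMUM}

Since $a\le r_0$, every laminar flow with $k\le k_1$ satisfies Eq.~(\ref{res4}) with $R=r_0$, that is, $k\le C\sigma^\gamma$. If $C\sigma^\gamma<k_1$, no laminar flow exists between these two values. Otherwise $\sigma\gtrsim1$, and we use $v_c\le c_s$. In both cases $v_c\lesssim\sigma^\gamma$.

Together with Eq.~(\ref{res1}), this gives our expression for the critical velocity. In physical units, for $0\le V_0\le\mu$,
\begin{equation}
v_c\asymp c_s\Big(1-\frac{V_0}\mu+\frac\xi d\Big)^{(3-\sqrt2)/2}.\label{main}
\end{equation}
For $\mu\le V_0\le A_{\max}\mu$, Eq.~(\ref{res2}) gives
\begin{equation}
v_c\gtrsim c_s\Big(\frac\xi d\Big)^\gamma\Big[1+\frac d\xi\Big(\frac{V_0}\mu-1\Big)\Big]^{\gamma-2/3}.\label{main2}
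\end{equation}
Because $\gamma>2/3$, the lower bounds increase on both sides of $V_0=\mu$. Therefore
\begin{equation}
\inf_{0\le V_0\le A_{\max}\mu}v_c\asymp c_s\Big(\frac\xi d\Big)^{(3-\sqrt2)/2},\label{min}
\end{equation}
and every height at which $v_c$ is within a factor of two of this infimum satisfies $|V_0/\mu-1|\lesssim\xi/d$.

These laws are insensitive to two natural changes in the definition of $v_c$. They remain valid if laminar flows are required to be stable, since the flows constructed above are stable. They also remain valid if Eq.~(\ref{lam}) is waived inside any fixed multiple of $r_0$, by Eq.~(\ref{res4}). Vortices pinned in that region can change only the constants.

\section{DISCUSSION}

For a wide potential, Eq.~(\ref{FT}) is of order $c_s\xi/d$. Equation (\ref{main}) replaces it in the region $V_0\approx\mu$ left open in Ref.~\cite{FT}. At any fixed $V_0>\mu$, including the value $10\mu$ used there, Eq.~(\ref{main2}) exceeds it by a factor of at least $c(d/\xi)^{1/3}$. Section VI gives the same conclusion for any fixed number of slow oscillations. Equation (\ref{FT}) may thus serve as a fit at moderate sizes, but no nonnegative $\alpha$ makes it an asymptotic law.

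The length $\sqrt{\xi d}$ found by Kwak {\it et al.}\ \cite{Kwak} is our $r_0$ at $V_0=\mu$. Their exponent $1/2$ results if the velocity in this region is identified with the velocity of the potential. The backflow makes the former larger by $(d/\xi)^{(2-\sqrt2)/2}$, which supplies the difference between $1/2$ and $\gamma$. Similarly, the bound $c_s\sqrt{1-V_0/\mu}$ given by the central sound velocity overestimates $v_c$ by a diverging factor when $\xi/d\ll1-V_0/\mu\ll1$.

The simulations of Ref.~\cite{Kwak} count steady flows with pinned vortex pairs as subcritical. We do not exclude such flows above Eq.~(\ref{min}), but Eq.~(\ref{res4}) restricts them. At $V_0=\mu$ and $v\sim c_s(\xi/d)^{1/2}$, their deep depressions must reach a radius of at least $c\,\xi(d/\xi)^{0.68}$, far outside $\sqrt{\xi d}$. This is compatible with the pair separation proportional to $d^{0.92}$ reported there.

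Our exponent $0.793$ lies within the experimental value $0.78(9)$ and above the numerical value $0.61(1)$. Neither comparison is yet a test. The scales $\sqrt{\xi d}$ and $d$ differ by less than a factor of five in those simulations, whereas our result is asymptotic. Larger potentials in a box trap would allow Eqs.~(\ref{main}) and (\ref{min}) to be tested separately.

Several questions remain open. We have not determined the prefactors, and we do not claim that Eq.~(\ref{main2}) is optimal when $V_0/\mu-1\gg\xi/d$. The upper bound proves that steady laminar flow is impossible, but it does not describe the subsequent shedding. Finally, Sec.~VI concerns a uniform condensate and an oscillation begun at a turning point. It does not cover a trap, an abrupt start, or arbitrarily long driving.

\section{CONCLUSION}

We have determined the scaling of the critical velocity of a wide Gaussian potential for all penetrable heights and through its minimum. The exponent is $(3-\sqrt2)/2$, and it governs both the decrease of $v_c$ as $V_0$ approaches $\mu$ and the dependence of the minimum on the size. It originates in the backflow through a density that vanishes quadratically. Stable laminar flows exist below a constant multiple of the velocity in Eq.~(\ref{main}), and every steady flow in a range above a larger multiple contains a deep density depression. For a slowly oscillating impenetrable potential, we have also excluded nucleation at velocities far above $\kappa/L$.

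\begin{thebibliography}{99}
\bibitem{Frisch} T. Frisch, Y. Pomeau, and S. Rica, Phys. Rev. Lett. {\bf 69}, 1644 (1992).
\bibitem{Rica} S. Rica, Physica D {\bf 148}, 221 (2001).
\bibitem{FT} K. Fujimoto and M. Tsubota, Phys. Rev. A {\bf 83}, 053609 (2011); arXiv:1101.2052.
\bibitem{Zwerger} J. S. Stie{\ss}berger and W. Zwerger, Phys. Rev. A {\bf 62}, 061601(R) (2000).
\bibitem{Kwon} W. J. Kwon, G. Moon, S. W. Seo, and Y. Shin, Phys. Rev. A {\bf 91}, 053615 (2015).
\bibitem{Kwak} H. Kwak, J. H. Jung, and Y. Shin, Phys. Rev. A {\bf 107}, 023310 (2023); arXiv:2210.04403.
\bibitem{Huynh} J. Huynh, F. H\'ebert, M. Albert, and P.-\'E. Larr\'e, Phys. Rev. A {\bf 109}, 013317 (2024); arXiv:2305.01293.
\bibitem{Kanjo} A. Kanjo and H. Takeuchi, arXiv:2601.04006.
\bibitem{AB} A. Aftalion and X. Blanc, J. Math. Pures Appl. {\bf 83}, 765 (2004).
\bibitem{LW} F. Lin and J. Wei, Discrete Contin. Dyn. Syst. {\bf 39}, 6801 (2019); arXiv:1804.09750.
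\bibitem{BGS} F. B\'ethuel, P. Gravejat, and J.-C. Saut, Commun. Math. Phys. {\bf 285}, 567 (2009). The regularization in Sec.~V and the pair of integral estimates for the outer region in Sec.~VIII follow ideas used for traveling waves in this work.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order} (Springer, Berlin, 2001).
\bibitem{LM} L. Lassoued and P. Mironescu, J. Anal. Math. {\bf 77}, 1 (1999).
\bibitem{BS} F. B\'ethuel and J.-C. Saut, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 70}, 147 (1999).
\bibitem{LV} O. Lehto and K. I. Virtanen, {\it Quasiconformal Mappings in the Plane} (Springer, Berlin, 1973).
\bibitem{Heinonen} J. Heinonen, {\it Lectures on Analysis on Metric Spaces} (Springer, New York, 2001).
\bibitem{AIM} K. Astala, T. Iwaniec, and G. Martin, {\it Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane} (Princeton University Press, Princeton, 2009), Sec.~5.5.
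\end{thebibliography}

\end{document}
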